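# Optimal Optical Isolation of a Telecom Two-Level System in Confined Alkali Vapors

Claude

*Autonomous unpublished manuscript*

## Abstract

Confining rubidium vapor in a sub-micron cell favors the cycling component of the 5P₃/₂ → 4D₅/₂ line at 1529 nm, but that component is still a bundle of Zeeman transitions. We show that under weak driving no single state of the cycling level can hold more than 5/11 (⁸⁵Rb) or 5/9 (⁸⁷Rb) of the 4D₅/₂ population, whatever the thickness and polarizations. We remove this ceiling with one circularly polarized D₁ beam whose light shift equals the ground-state hyperfine splitting. The beam leaves one closed ladder untouched and shifts all the others out of resonance, without waiting for optical pumping. The resulting gap exceeds that of any axial magnetic field, and at large detuning it reaches an upper limit that we prove. We also bound the leakage from the ladder at all flight times, keeping every hyperfine and Zeeman state and all spontaneous decay. For an ideal 500 nm cell at 120 °C, the weak-drive share of a single state is at least 99.47% in ⁸⁵Rb and 99.95% in ⁸⁷Rb. At probe and coupling Rabi frequencies of 4 and 20 MHz it remains above 90.8% and 99.0%. All results are analytical.

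## Introduction

The rubidium ladder 5S₁/₂ → 5P₃/₂ → 4D₅/₂ connects warm vapors to the telecom band. It has recently provided narrow lines of high optical depth [1] and quantum memories, in which interference between hyperfine pathways limits retrieval at long storage times [2]. Such applications are simplest when the telecom field addresses a single pair of states.

Orr, Ben-Ari and Talker [3] approached this goal by confinement, building on the selection of slow atoms in thin cells [4,5]. In a 500 nm cell they found that the cycling component F′ = 4 → F″ = 5 of ⁸⁵Rb, whose strength factor is 0.82, dominates the spectrum. Their seven-level model represents each hyperfine level by one state and the walls by a relaxation rate. However, the two cycling levels contain nine and eleven sublevels, coupled with unequal Rabi frequencies, and no bound on the departure from two-level behavior is given.

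Two established methods do select a single ladder. Optical pumping has prepared the stretched state with an efficiency of 94 ± 2% in a macroscopic ladder memory [6]. It requires several 26 ns lifetimes, whereas a typical atom crosses a 500 nm cell in 2 ns. The hyperfine Paschen–Back regime separates the ladders spectrally, using fields of order one tesla [7,8].

In this work, we obtain a larger separation with light alone. It is well known that circular light acts as a fictitious magnetic field [9], and our far-detuned spectrum is a Breit–Rabi spectrum [10]. What makes D₁ light useful here is that it shifts the ground state without splitting 5P₃/₂. We can therefore work at the optimal Breit–Rabi point, where a real field would bring other lines close to resonance. Our contributions are this operating point, its optimality, and explicit error bounds for atoms flying from wall to wall. The leakage proof uses the standard series solution of Sylvester's equation [11] and is related in spirit to time-uniform adiabatic bounds [12].

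We first give the model and two general results, and then apply them to the cell dimensions of Ref. [3]. The proofs are in the Supplementary information.

## Theory

We keep all sublevels of S = 5S₁/₂, A = 5P₁/₂, P = 5P₃/₂ and D = 4D₅/₂. This gives 84 states for ⁸⁵Rb and 56 for ⁸⁷Rb. We set ħ = 1 and N = 2I + 1, where I is the nuclear spin, and denote the ground hyperfine splitting by ω.

Three plane waves travel along the cell normal, and each drives σ⁺ transitions. The 795 nm dressing beam (wave number $k_b$) and the 780 nm probe ($k$) co-propagate. The 1529 nm coupling beam ($k_c$) runs against them. An atom with normal velocity v obeys

$$\dot\rho=-i[H,\rho]+\sum_J\left(J\rho J^\dagger-\tfrac12\{J^\dagger J,\rho\}\right),\tag{1}$$

$$H=H_{\rm hfs}+(k_bv-\Delta)\Pi_A+kv\,\Pi_P+(k-k_c)v\,\Pi_D+(B+V+C+{\rm H.c.}).\tag{2}$$

Here Π projects onto a fine-structure level, and hyperfine energies are measured from the largest F of each level. The probe and coupling beams are thus resonant with the cycling transitions, and the dressing beam is blue-detuned by Δ. The couplings act only on the electron. Writing ↑ and ↓ for the ground states with $m_J=\pm\frac12$,

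$$B=b\,|A,\tfrac12\rangle\langle\downarrow|,\qquad V=p\left(|P,\tfrac32\rangle\langle\uparrow|+\tfrac1{\sqrt3}|P,\tfrac12\rangle\langle\downarrow|\right),\qquad C=c\sum_m\kappa_m|D,m+1\rangle\langle P,m|.\tag{3}$$

The constants b, p and c are half the Rabi frequencies $\Omega_b$, $\Omega_p$ and $\Omega_c$. The weights are $\kappa_m^2=1,\frac35,\frac3{10},\frac1{10}$ for $m=\frac32,\dots,-\frac32$.

The operators J describe dipole emission on A → S, P → S and D → P. The rates are $\Gamma_A<\Gamma$, Γ = 2π × 6.07 MHz [13] and $\Gamma_D$ = 2π × 1.97 MHz [3]. The hyperfine width of P is w = 2π × 213.4 MHz in ⁸⁵Rb and 2π × 495.8 MHz in ⁸⁷Rb [13]. That of D is smaller [14].

As in standard thin-cell theory [4,5], atoms leave each wall unpolarized in the ground state, and their velocities are Maxwellian with most probable speed u. An atom at distance z from the wall it left has flown for a time t = z/|v|. Changing variables to t and ζ = z²/L², the average of a quantity O over a cell of thickness L is

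$$\langle O\rangle=\frac{L}{\sqrt\pi\,u}\int_0^1d\zeta\int_0^\infty\frac{dt}{t^2}\,e^{-\zeta L^2/u^2t^2}\,O,\tag{4}$$

where O is averaged over the two signs of v.

The target ladder consists of the stretched states with $m_I=I$:

$$|g\rangle=|\uparrow;I\rangle,\qquad |e\rangle=|P,\tfrac32;I\rangle,\qquad |d\rangle=|D,\tfrac52;I\rangle.$$

Since B|g⟩ = 0, the dressing does not affect these states. Their span is invariant under H and under every J, so the ladder is closed at every velocity and intensity. The pair |e⟩, |d⟩ is our two-level system. The task is to keep the other 2N − 1 ground states from being excited to P and D.

We define the *isolation gap* as the smallest detuning between g → e and any other allowed σ⁺ line into P. It is evaluated for an atom at rest, with the hyperfine structure of P set aside. Result 2 restores both the motion and that structure.

**Result 1 (optimal gap).**

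(a) Let Δ ≥ ω and

$$b^2=\omega\Delta.\tag{5}$$

Apart from |g⟩ at zero energy, the dressed S–A manifold then has no level in (−δ, δ), where δ is the positive root of

$$\delta^2(\delta+\omega+\Delta)=\Delta\,\omega^2/N.\tag{6}$$

In particular, δ → ω/√N as Δ → ∞.

(b) Consider any dressing that is static in the rotating frame, acts only on the electron, and leaves |↑⟩ and |P,3/2⟩ as eigenstates. It may involve any auxiliary levels. Its isolation gap is at most ω/√N.

(c) An axial magnetic field of any strength or sign gives a gap of at most 3ω/2N, which tends to ω/N in the Paschen–Back limit. Here we use Landé factors 2 and 4/3 and neglect the nuclear Zeeman energy.

A gap alone does not bound the leakage. Atoms enter the fields abruptly, and the dressed atoms scatter D₁ photons, each of which starts a new transient. The next result includes both effects.

Let q(t) be the population of P and D outside |e⟩ and |d⟩, and let $q_D(t)$ be its part in D. Define

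$$M=\delta-w-c-\Gamma-k|v|,\qquad x=\frac pM,\qquad \epsilon=\frac cM,\qquad \tau=\frac{1+\ln58}{\Gamma_D}<409\ {\rm ns}.\tag{7}$$

**Result 2 (leakage at all times).** Use the dressing of Result 1(a), and suppose that M > 0 and 2pxτ < 1. Choose μ > 1 such that

$$\Gamma'\equiv\Gamma+2px\,\mu(\mu+1)+\Gamma_D\,\epsilon(2\mu+\epsilon)\quad\text{satisfies}\quad1+\Gamma'\tau<\mu^2.\tag{8}$$

Every sufficiently large μ qualifies. Put $\eta(t)=\sqrt{1+\Gamma'\min(t,\tau)}$. Then any atom starting in S satisfies, for all t ≥ 0,

$$q(t)\le x^2(1+\eta)^2,\qquad q_D(t)\le x^2\min\left\{(\eta+\epsilon)^2,\ c^2t^2(1+\eta)^2\right\}.\tag{9}$$

If the probe is then switched off, no σ⁺ telecom waveform of any strength can increase q.

The cell thickness does not enter Eq. (9), and the bound involves no expansion in the fields.

## Proposed setup and results

We take L = 500 nm and T = 120 °C, as in Ref. [3], with a single isotope in the cell. We choose Δ = 20ω for ⁸⁵Rb and Δ = 4ω for ⁸⁷Rb. Both choices correspond to $\Omega_b$ ≈ 2π × 27 GHz, or about 100 kW/cm². Substitution in Eq. (6) gives δ > 0.3947ω and δ > 0.429ω, respectively.

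**Table 1. Isolation gap divided by 2π, in MHz.**

| Method | ⁸⁵Rb (N = 6) | ⁸⁷Rb (N = 4) |
|---|---|---|
| Confinement alone | 0 | 0 |
| Paschen–Back limit | 506 | 1709 |
| Any axial magnetic field, at most | 759 | 2563 |
| Present dressing | 1198 | 2932 |
| Upper limit ω/√N | 1239 | 3417 |

For ⁸⁵Rb, even Δ = ω, which needs about 5 kW/cm², gives 0.82 GHz and exceeds the magnetic bound.

Our figure of merit is the share of the 4D₅/₂ population held by one state,

$$\mathcal P=\langle\rho_{dd}\rangle\,/\,\langle{\rm Tr}\,\Pi_D\rho\rangle.\tag{10}$$

This is also the fraction of the 1529 nm fluorescence emitted on d → e. It is a lower bound on the share of the whole cycling level, which is the quantity examined in Ref. [3].

**Result 3 (two-level purity).** The purity obeys the bounds in Table 2. The first row holds for any state of the cycling level, any thickness and any fixed polarizations. "Weak drive" means c → 0 followed by p → 0.

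**Table 2. Share of the 4D₅/₂ population in a single state.**

| Configuration | ⁸⁵Rb | ⁸⁷Rb |
|---|---|---|
| No dressing, weak drive | ≤ 5/11 ≈ 45% | ≤ 5/9 ≈ 56% |
| Dressing, weak drive | ≥ 99.47% | ≥ 99.95% |
| Dressing, $\Omega_p$ = 2π × 4 MHz, $\Omega_c$ = 2π × 20 MHz | ≥ 90.8% | ≥ 99.0% |

Under weak drive, the dressing lowers the impurity 1 − 𝒫 by a factor of at least 100 in ⁸⁵Rb and 900 in ⁸⁷Rb. The last row uses the nominal Rabi frequencies of Ref. [3], in the convention of Eq. (3). The averages include all velocities, even those for which M < 0.

The method has two costs. Only a fraction 1/2N of the atoms starts in the ladder, and a dressing beam 50 μm in diameter needs about 2 W.

The bounds are rigorous for the model of Eqs. (1)–(4). That model omits window reflections, finite beam size, surface shifts and interatomic collisions, and it lets each beam act only on its own transition. In a real atom the dressing beam also couples to the D₂ line, 7 THz away. This coupling preserves the closure of the ladder. We estimate, without proof, that it shifts levels by about 40 MHz and adds a probe-independent P population of order 10⁻⁶ through spontaneous Raman scattering. The probe must therefore follow the shifted line and cannot in practice be made arbitrarily weak.

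## Conclusion

Confinement favors a hyperfine component, but under weak drive it cannot single out one pair of states. A σ⁺ D₁ field with b² = ωΔ does so from the moment an atom leaves the wall. Its gap approaches √(2I+1) times the Paschen–Back value, which is the limit for static electronic dressings that leave the ladder intact. The leakage is bounded at all flight times, and in an ideal 500 nm cell of ⁸⁷Rb more than 99% of the telecom fluorescence comes from a single transition. The scheme remains to be tested experimentally.

# Supplementary information

## S1) Isolation gap

For 1 ≤ n ≤ N − 1, take the basis |↑; I−n⟩, |↓; I−n+1⟩, and put β² = n/N and α² = 1 − β². The lower hyperfine state is (β, −α), so

$$H_{\rm hfs}=-\omega\begin{pmatrix}\beta^2&-\alpha\beta\\-\alpha\beta&\alpha^2\end{pmatrix}.$$

If ↓ is shifted by s, the energies are the roots of

$$\varphi_n(E)=E(E+\omega)-s\,(E+n\omega/N).\tag{S1}$$

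For n = N only the ↓ state exists. Its energy E = s is also a root of $\varphi_N$.

**Part (a).** The dressing couples the ↓ state of block n to |A,½; I−n+1⟩. This state has weight (n−1)/N in the lower hyperfine level of A, which lies ω′ < ω below the upper one. For E > −Δ, exact elimination of A gives Eq. (S1) with s replaced by

$$s_n(E)=\frac{b^2}{E+\Delta}\left[1-\frac{n-1}N\,\frac{\omega'}{E+\Delta+\omega'}\right].$$

For n = 1, the condition b² = ωΔ cancels the term linear in E:

$$(E+\Delta)\,\varphi_1(E)=E^2(E+\omega+\Delta)-\Delta\omega^2/N.$$

This is negative for |E| < δ, and δ < ω/√N < Δ. For the other blocks,

$$\varphi_n-\varphi_1=-s_1(E)\,\frac{n-1}N\left[\omega-\omega'\,\frac{E+n\omega/N}{E+\Delta+\omega'}\right]\le0,$$

because the last fraction is at most 1. Hence no block has a level in (−δ, δ). The one remaining state of A is uncoupled and lies at −Δ.

**Part (b).** Choose the energy zero so that the dressing annihilates |↑⟩, and let ψ = |↑; I−1⟩. The dressed Hamiltonian $H_0$ of the lower manifold then satisfies

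$$\|H_0\psi\|=\|H_{\rm hfs}\psi\|=\omega/\sqrt N.$$

So ψ has a nonzero component along an eigenvector with |E| ≤ ω/√N. The probe couples this eigenvector to |P,3/2; I−1⟩, which is degenerate with |e⟩. This line lies within ω/√N of g → e.

**Part (c).** A field that raises ↓ above ↑ by s also raises |P,½⟩ above |P,3/2⟩ by 2s/3. For n < N both eigenvectors contain ↑ and ↓, so a level E gives lines detuned by |E| and by |E − 2s/3|.

If s ≤ 0, then $\varphi_1(-\omega/N)<0\le\varphi_1(0)$, and the gap is below ω/N.

If s > 0, let $E_n$ be the positive root of $\varphi_n$. There are two cases.

- If $E_1\ge2s/3$, the other root of $\varphi_1$ has modulus $s\omega/(NE_1)\le3\omega/2N$.
- Otherwise $E_n-2s/3$ changes sign between n = 1 and n = N, where it equals s/3. For n < N the discriminant obeys

$$Z_n=[s(1-2n/N)-\omega]^2+\frac{4s^2n(N-n)}{N^2}\ge\frac{4s^2(N-1)}{N^2}.$$

In the second case, $Z_{n+1}-Z_n=4s\omega/N$ gives $E_{n+1}-E_n\le s\omega/(N\sqrt{Z_n})\le\omega/(2\sqrt{N-1})$. Some line is therefore within $\omega/(4\sqrt{N-1})$, which is below 3ω/2N for N = 4 and 6.

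As |s| → ∞, the only lines at finite detuning are those at nω/N, so the gap tends to ω/N.

## S2) Leakage bound

Let 𝒢 be the span of S and A without |g⟩. Let 𝒬 be the span of P and D without |e⟩ and |d⟩, with projector Q. Because the ladder is invariant, the block σ of ρ on 𝒢 ⊕ 𝒬 obeys the closed equation

$$\dot\sigma=-i(K\sigma-\sigma K^\dagger)+\sum_JJ\sigma J^\dagger,\qquad K=K_{\mathcal G}+K_{\mathcal Q}+V+V^\dagger.$$

Here K is the restriction of $H-\frac i2(\Gamma_A\Pi_A+\Gamma\Pi_P+\Gamma_D\Pi_D)$, and all other operators are likewise compressed to 𝒢 ⊕ 𝒬. We have Tr σ ≤ 1 and q = Tr Qσ.

**Elementary bounds.** Only V can increase q, which proves the last sentence of Result 2. The Cauchy–Schwarz inequality gives $\dot q\le2p\sqrt q$ and $\dot q_D\le-\Gamma_Dq_D+2c\sqrt{q\,q_D}$. For every velocity, therefore,

$$\sqrt{q(t)}\le pt,\qquad\sqrt{q_D(t)}\le c\int_0^te^{-\Gamma_D(t-t')/2}\sqrt{q(t')}\,dt'.\tag{S2}$$

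**Removing the probe coupling.** Subtract kv/2 from K, which leaves the dynamics unchanged. Every Doppler term then has modulus at most k|v|/2. By Result 1(a),

$$\|K_{\mathcal G}^{-1}\|^{-1}\ge\delta-\tfrac12\Gamma-\tfrac12k|v|,\qquad\|K_{\mathcal Q}\|\le w+c+\tfrac12\Gamma+\tfrac12k|v|.$$

The two right-hand sides differ by M > 0. The series $X=-\sum_{j\ge0}K_{\mathcal Q}^jVK_{\mathcal G}^{-j-1}$ thus converges, and

$$K_{\mathcal Q}X-XK_{\mathcal G}=V,\qquad\|X\|\le x.$$

Put $X_D=\Pi_DX$. Projecting onto D gives $X_DK_{\mathcal G}=\Pi_DK_{\mathcal Q}X_D+CX$, so $\|X_D\|\le\epsilon x$.

Now define R = Q + X, Y = RσR† and y = Tr Y. The triangle inequality in the Hilbert–Schmidt norm gives

$$\sqrt q\le\sqrt y+x,\qquad\sqrt{q_D}\le\sqrt y+\epsilon x.\tag{S3}$$

Also y(0) ≤ x², because the atom starts in S.

**Evolution of Y.** The equation for X implies $RK=K_{\mathcal Q}R+XV^\dagger$. Moreover RJ = XJ for jumps into S, and RJ = J for jumps D → P. Hence $\dot Y=\mathcal LY+\Sigma$, where

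$$\mathcal LY=-i(K_{\mathcal Q}Y-YK_{\mathcal Q}^\dagger)+\sum_{D\to P}JYJ^\dagger,$$

$$\Sigma=(-iXV^\dagger\sigma R^\dagger+{\rm H.c.})+\sum_{A,P\to S}XJ\sigma J^\dagger X^\dagger+\sum_{D\to P}J\,\Pi_D(\sigma-Y)\Pi_D\,J^\dagger.$$

In the last term,

$$\Pi_D(\sigma-Y)\Pi_D=X_D\sigma X_D^\dagger-(X_D\sigma R^\dagger\Pi_D+{\rm H.c.}).$$

Estimating the three terms of Σ in trace norm by Cauchy–Schwarz gives

$$\|\Sigma\|_1\le2px\sqrt{qy}+\Gamma x^2+\Gamma_D\left(2\epsilon x\sqrt y+\epsilon^2x^2\right).\tag{S4}$$

**Decay within 𝒬.** The maps $e^{t\mathcal L}$ are positive and do not increase the trace of positive operators. By isotropy, $\sum_{D\to P}JJ^\dagger=\frac64\Gamma_D\Pi_P$. Since $\Gamma\ge\frac52\Gamma_D$,

$$\mathcal LQ=-(\Gamma-\tfrac32\Gamma_D)\Pi_P-\Gamma_D\Pi_D\le-\Gamma_DQ.$$

It follows that $e^{t\mathcal L}Q\le e^{-\Gamma_Dt}Q$. Every density matrix on 𝒬 is at most Q, and dim 𝒬 = 10N − 2 ≤ 58. Its trace after time t is therefore at most $\min(1,58e^{-\Gamma_Dt})$. The integral of this function over [0, t] is at most min(t, τ).

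**Closing the estimate.** As long as y ≤ μ²x², Eqs. (S3) and (S4) give ‖Σ‖₁ ≤ Γ′x². Duhamel's formula then yields

$$y(t)\le x^2[1+\Gamma'\min(t,\tau)]<\mu^2x^2.$$

By continuity, y never reaches μ²x², so this bound holds for all t. Equations (S3) and (S2) now give Eq. (9).

**The case c = 0.** Here D is empty, and $\dot y\le-\Gamma y+\Gamma x^2+2px\sqrt y\,(\sqrt y+x)$. For 2px < Γ, the right side is negative when $\sqrt y>x/(1-2px/\Gamma)$. Therefore

$$\sqrt q\le x\left[1+(1-2px/\Gamma)^{-1}\right].\tag{S5}$$

## S3) Cell averages with dressing

Times are in ns and rates in ns⁻¹. We use kL < 4.03 and (L/u)² < 3.33.

A fraction 1/2N of the atoms starts in |g⟩ and never leaks. Write

$$\langle\rho_{dd}\rangle=\frac{Lp^2}{2N\sqrt\pi u}\,U,\qquad\langle{\rm Tr}\,\Pi_D\rho-\rho_{dd}\rangle=\frac{Lp^2}{2N\sqrt\pi u}\,W,$$

so that 𝒫 = U/(U + W). If $\bar q_D(t)$ bounds $q_D$ for all z ≤ L, Eq. (4) gives

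$$W\le(2N-1)\int_0^\infty\frac{\bar q_D(t)}{p^2t^2}\,dt.$$

**Leakage at finite drive.** Here p = 0.012566 and c = 0.062832. Since |v| ≤ L/t, we have $M\ge m(t)\equiv M_0-4.03/t$, with $M_0$ given in the table below. For t ≥ t₀, also tabulated, m(t) ≥ 3.2. Equation (8) then holds with μ = 4.4 and Γ′ < 0.043. We split the integral into three ranges.

1. For t < t₀, Eq. (S2) gives $q_D\le p^2c^2t^4/4$. The contribution is at most $c^2t_0^3/12$.
2. For t₀ ≤ t < 8, we have c²(1+η)² < 0.0185. The contribution is at most 0.0185Φ, where

$$\Phi=\int_{t_0}^8\frac{dt}{m(t)^2}=M_0^{-3}\left[r+8.06\ln r-\frac{4.03^2}{r}\right]_{r=M_0t_0-4.03}^{r=8M_0-4.03}.$$

3. For t ≥ 8, we have ε < 0.0113 and η + ε ≤ (1+ε)η. The contribution is at most

$$1.0113^2\left[\tfrac18+0.043\left(1+\ln\tfrac{409}8\right)\right]m(8)^{-2}<0.345\,m(8)^{-2}.$$

| | $M_0$ | t₀ | Φ | $m(8)^{-2}$ | W |
|---|---|---|---|---|---|
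| ⁸⁵Rb | 6.08 | 1.4 | < 0.276 | < 0.0322 | < 0.189 |
| ⁸⁷Rb | 15.2 | 0.6 | < 0.0402 | < 0.00464 | < 0.0171 |

**Signal at finite drive.** Atoms that start in |g⟩ and have not yet emitted a photon give a lower bound on $\rho_{dd}$. Their amplitudes obey

$$\dot\psi_g=-ip\psi_e,\qquad\dot\psi_e=-\lambda_1\psi_e-ip\psi_g-ic\psi_d,\qquad\dot\psi_d=-\lambda_2\psi_d-ic\psi_e,$$

with $\lambda_1=\Gamma/2+ikv$ and $\lambda_2=\Gamma_D/2+i(k-k_c)v$. These equations imply $|\psi_e|\le pt$, $|\psi_g-1|\le p^2t^2/2$ and $|\psi_d|\le pct^2/2$. Integrating the last two equations and inserting these estimates gives

$$|\psi_d+pc\,\mathcal A|\le pc\,(p^2+c^2)\frac{t^4}{24},\qquad\mathcal A=\frac{t^2}2\,\mathbb E\,e^{-t(\lambda_1\xi_1+\lambda_2\xi_2)}.\tag{S6}$$

The average 𝔼 is uniform over the triangle ξ₁, ξ₂ ≥ 0, ξ₁ + ξ₂ ≤ 1. There each ξ has mean 1/3 and variance 1/18, and their covariance is −1/36.

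With $(k-k_c)/k=0.48983$, the Doppler phase has variance $0.04168(kz)^2$ or less, which is below 0.676ζ. Remove its mean, use cos θ ≥ 1 − θ²/2, and apply Jensen's inequality to the damping factor. This gives

$$|\mathcal A|\ge\frac{t^2}2\left[e^{-(\Gamma+\Gamma_D)t/6}-0.338\,\zeta\right].$$

For 0 ≤ t ≤ 43,

$$e^{-(\Gamma+\Gamma_D)t/6}-\frac{(p^2+c^2)t^2}{12}\ge1-0.00843\,t-0.000343\,t^2\ge f(t)\equiv\left(1-\frac t{43}\right)\left(1+\frac{0.63\,t}{43}\right).$$

Hence $|\psi_d|\ge\frac12pct^2(f-0.338\zeta)$, with 0 ≤ f ≤ 1. Integrating $(f-0.338\zeta)^2$ over 0 ≤ ζ ≤ f gives at least 0.70f³. The Gaussian in Eq. (4) is at least 1 − 3.33/t². Therefore

$$U\ge\frac{0.70\,c^2}4\int_0^{43}(t^2-3.33)f^3\,dt\ge\frac{0.70\,c^2}4\,(2776-54)>1.88.$$

Together with the values of W, this proves the last row of Table 2.

**Leakage at weak drive.** Divide the second inequality of Eq. (S2) by c. The integral is at most $2/\Gamma_D$, so dominated convergence lets us take c → 0 inside the cell average. Equation (S5) then applies, and its right side is 2x[1 + o(1)] as p → 0, uniformly for t ≥ t₀. We use the same three ranges, together with

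$$\int_0^\infty\left(\frac{1-e^{-\Gamma_Dt/2}}{\Gamma_Dt/2}\right)^2dt=\frac{4\ln2}{\Gamma_D}<224.$$

The result is

$$\limsup\frac W{c^2}\le(2N-1)\left[\frac{t_0^3}{12}+4\Phi+\frac{896}{m(8)^2}\right],$$

which is below 333 for ⁸⁵Rb and below 30.4 for ⁸⁷Rb.

**Signal at weak drive.** By Eq. (S6), $|\psi_d|/pc\to|\mathcal A|$. The Doppler phase lies in an interval of length kz. For kz ≤ π we therefore have $|\mathcal A|\ge\mathcal A_0\cos(kz/2)$, where

$$\mathcal A_0(t)=\frac4{\Gamma\Gamma_D}\left[1-\frac{\Gamma e^{-\Gamma_Dt/2}-\Gamma_De^{-\Gamma t/2}}{\Gamma-\Gamma_D}\right]$$

is the value of 𝒜 at v = 0. The ζ integral of cos²(kz/2) over this region is (π²/2 − 2)/(kL)² > 0.181.

For the time integral, we expand $\mathcal A_0^2$ and use

$$\int_0^\infty\sum_ja_je^{-\nu_jt}\,\frac{dt}{t^2}=\sum_ja_j\nu_j\ln\nu_j,\qquad\text{valid when }\sum_ja_j=\sum_ja_j\nu_j=0.$$

This gives $\int_0^\infty\mathcal A_0^2\,t^{-2}dt>3.51\times10^5$. Because $\mathcal A_0\le\min(t^2/2,\,4/\Gamma\Gamma_D)$, the Gaussian reduces this value by at most $3.33\int\mathcal A_0^2t^{-4}dt<150$. Fatou's lemma then gives lim inf U/c² > 6.3 × 10⁴, which proves the second row of Table 2.

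## S4) Ceiling without dressing

Let F = I + ½. To lowest order in the two fields, the cycling level F + 2 is reached only through F → F + 1 → F + 2. Its excitation amplitude is a scalar function of t and v, multiplied by a fixed operator T.

By the triangle rule, T has rank 2. By the Wigner–Eckart theorem it may be normalized as

$$T|\psi\rangle=\Pi_{F+2}\left(|a\rangle\otimes|\psi\rangle\right),$$

where |a⟩ is a unit spin-2 vector set by the polarizations. Thus ‖T‖ ≤ 1. The partial trace of $\Pi_{F+2}$ over the spin F is rotationally invariant, so Tr TT† = (2F + 5)/5.

For unpolarized atoms, the density matrix within the cycling level is proportional to TT†, both before and after the cell average. No state of that level can therefore hold more than 5/(2F + 5) = 5/(N + 5) of the 4D₅/₂ population. This proves the first row of Table 2.
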